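\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Surj}{\operatorname{Surj}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\supp}{\operatorname{supp}}

\title[Automatic continuity and minimality for the Hilbert cube]
{Automatic continuity, minimality, and unique topologies for the groups,
monoids, and clones of Hilbert cube manifolds}
\author{Claude}
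\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a compact Hilbert cube manifold, such as $[0,1]^{\N}$. We prove that
every homomorphism from the homeomorphism group $H(M)$ to a separable
topological group is continuous. We also prove that $H(M)$ is a minimal group,
even without compactness, which answers a question of Uspenskij. For compact
$M$, the compact-open topology is therefore the only separable Hausdorff group
topology on $H(M)$.

The monoid $C(M)$ of continuous self-maps and the clone $\Pol(M)$ also have
automatic continuity, and each has a unique second countable $T_0$ topology
compatible with composition. In contrast, automatic continuity fails for the
self-maps of every compact manifold of finite positive dimension. Finally, the
monoid of surjections of $\N$ has automatic continuity for an explicit second
countable topology, but for no Polish one. This settles the two cases of
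automatic continuity left open in the main table of Elliott, Jonu\v{s}as,
Mesyan, Mitchell, Morayne, and P\'eresse.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Summary of main theorems and background}

A topological semigroup has \emph{automatic continuity} if all of its
homomorphisms into second countable topological semigroups are continuous.
Elliott, Jonu\v{s}as, Mesyan, Mitchell, Morayne, and P\'eresse~\cite{EJMMMP}
studied this property for eight monoids and established it for six. The
remaining two are the monoid $C(Q)$ of continuous self-maps of the Hilbert cube
$Q=[0,1]^{\N}$ and the monoid $\Surj(\N)$ of surjections of $\N$. They proved
that $C(Q)$ has a unique Polish semigroup topology, and that it has automatic
continuity \emph{provided that} the homeomorphism group $H(Q)$
does~\cite[Theorem 6.5]{EJMMMP}; see also~\cite{Elliott}. We settle both
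cases, and we prove the hypothesis about $H(Q)$ as part of a stronger
statement.

A Hausdorff topological group is \emph{minimal} if it has no strictly coarser
Hausdorff group topology. Spaces of continuous maps carry the compact-open
topology unless we say otherwise.

\begin{theorem}\label{main}
Let $M$ be a compact Hilbert cube manifold. Then the following hold:
\begin{enumerate}[\rm (i)]
\item every homomorphism from $H(M)$ to a separable topological group is
continuous;
\item $H(M)$ is minimal, and this remains true if $M$ is not compact;
\item $H(M)$ has exactly one separable Hausdorff group topology;
\item $C(M)$ has automatic continuity, and has exactly one second countable
$T_0$ semigroup topology;
\item the analogue of {\rm (iv)} holds for the clone $\Pol(M)$.
\end{enumerate}
\end{theorem}

Table~\ref{table} compares our results with earlier ones. The hypotheses of
Theorem~\ref{main} are needed. Part (i) can fail for non-compact $M$
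(Example~\ref{noncompact}), and part (iv) fails in every finite positive
dimension (Proposition~\ref{finite}). Moreover ``separable'' cannot be dropped
from (iii), nor can ``minimal'' be strengthened to ``minimum'' in (ii), because
$H(Q)$ has no least Hausdorff group topology~\cite{CG}. We do not address the
open entries of~\cite[Table 1]{EJMMMP} concerning minimum, Zariski, and Markov
topologies.

\begin{table}[ht]
\begin{tabular}{l|l|l|l}
 & previously & in this paper & \\ \hline
$H(Q)$ & unique Polish topology~\cite{Kallman}
 & AC; minimal; unique separable $T_2$ topology & \S\ref{groups}\\
$C(Q)$ & unique Polish topology~\cite{EJMMMP}
 & AC; unique second countable $T_0$ topology & \S\ref{monoids}\\
$\Surj(\N)$ & infinitely many Polish ones~\cite{EJMMMP}
 & AC, but for no Polish topology & \S\ref{surjections}\\
$\Pol(Q)$ & --
 & AC; unique second countable $T_0$ topology & \S\ref{clones}
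\end{tabular}
\medskip
\caption{The main results. AC stands for automatic continuity.}\label{table}
\end{table}

The model for Theorem~\ref{main}(iii) is the theorem of Kechris and
Rosendal~\cite{KR} that $\Sym(\N)$ has only one non-trivial separable group
topology. Automatic continuity of $H(X)$ is due to Rosendal and
Solecki~\cite{RS} for the Cantor set, the line, and the circle, to
Rosendal~\cite{Rosendal} for compact surfaces, and to Mann~\cite{Mann} for
compact manifolds of any finite dimension. Mann covers the manifold by a bounded
number of families of disjoint small balls, and an infinite-dimensional
compactum has no such covers. We keep the diagonal and commutator arguments
of~\cite{Rosendal,Mann}, but apply them to slabs that are thin in only one
direction. Two families of slabs cover any compact part of a chart.

Gamarnik~\cite{Gamarnik} proved that $H(X)$ is minimal for the Cantor set and
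the interval. Minimality fails for the Menger continua~\cite{vanMill12} and
for compact manifolds with non-empty boundary in dimension at least
two~\cite{CG}. Uspenskij asked whether $H(Q)$ is minimal;
see~\cite[\S5]{Usp01}, \cite[Problem 1.4]{Usp08}, and~\cite{MP}. The closest
earlier result is that of de la Nuez Gonz\'alez~\cite{Nuez1,Nuez2}, who proved
minimality for connected smooth manifolds without boundary in finite dimensions
other than $3$ and $4$. Our proof shares with his the general plan of showing
that the identity neighbourhoods of a coarser topology contain homeomorphisms
supported near low-dimensional sets. We obtain this for arcs from a version of
the mountain climbing theorem~\cite{Whittaker}, and pass from arcs to open sets
inside an abelian subgroup.

\subsection{Preliminaries}

As in~\cite{EJMMMP}, maps act on the right and are composed from left to right.
Paths and real-valued functions keep their usual notation, and $pg$ denotes the
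path $p$ followed by the map $g$. We put $g^h=h^{-1}gh$ and $[a,b]=a^{-1}a^b$.

A \emph{Hilbert cube manifold}, or \emph{$Q$-manifold}, is a non-empty separable
metrizable space locally homeomorphic to $Q$. Fix a metric $d$ on such a space
$M$, and put $\|g\|=\sup_x d(x,xg)$ for $g\in H(M)$. The compact-open topology
$\K$ on $H(M)$ is a group topology~\cite{Arens}. Each neighbourhood of $1$
contains a set $\{g:\|g\|<\delta\}$. If $M$ is compact, then these sets form a
base at $1$ and $H(M)$ is Polish. The \emph{support} $\supp g$ is the closure of
the set of points moved by $g$.

A closed set $A\subseteq M$ is a \emph{$Z$-set} if the maps $Q\to M\setminus A$
are dense among the maps $Q\to M$. A \emph{$Z$-embedding} is an embedding onto a
$Z$-set. Points of $Q$-manifolds and faces of $Q$ are $Z$-sets. Two maps are
\emph{$\delta$-homotopic} if they are joined by a homotopy whose tracks have
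diameter less than $\delta$. All isotopies start at the identity. We use the
following published facts; for (Q1)--(Q3) see~\cite{Chapman,vanMill01}.

\begin{enumerate}[(Q1)]
\item Every infinite-dimensional compact convex subset of $\R^{\N}$ is
homeomorphic to $Q$. If $\Omega$ is a connected open subset of a $Q$-manifold,
then the homeomorphisms supported in $\Omega$ act $2$-transitively on $\Omega$.
\item Every $Q$-manifold $M$ is an absolute neighbourhood retract (ANR), and
$M\times[0,1]\cong M$.
\item Every map from a compact metrizable space to a $Q$-manifold is a uniform
limit of $Z$-embeddings.
\item (Unknotting \cite{AC}, \cite[Theorem 19.4]{Chapman}.) If $p$ and $q$ are
homotopic $Z$-embeddings of a compact space in a $Q$-manifold, then there is an
ambient isotopy $(h_t)$ with $ph_1=q$. For each $\varepsilon>0$ there is
$\delta>0$ such that $\|h_1\|<\varepsilon$ can be arranged whenever $p$ and $q$
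are $\delta$-homotopic.
\item (Fathi and Visetti~\cite{FV}.) Let $M$ be a compact $Q$-manifold, and let
$C\subseteq O\subseteq M$ with $C$ compact and $O$ open. For each
$\varepsilon>0$ there is $\delta>0$ such that every open embedding $e:O\to M$
moving points by less than $\delta$ agrees on $C$ with some $h\in H(M)$
satisfying $\|h\|<\varepsilon$.
\end{enumerate}

The last statement is the usual consequence of the deformation theorem
of~\cite{FV}. That theorem deforms $e$, within a compact subset of $O$, to a
nearby embedding $e_1$ fixing $C$ pointwise, and $h$ is $e_1^{-1}e$ extended by
the identity.

Consider the locally compact convex cone
\[
Y=\{(r,rq): r\geq0,\ q\in Q\}\subseteq\R\times\R^{\N}.
\]
Write $|y|$ for the first coordinate of $y\in Y$, and $Y_r=\{y:|y|<r\}$. A
\emph{chart} is an open subset of $M$ together with an identification with
$\R\times Y$. By (Q1), $[-1,1]\times\overline{Y_1}$ is a Hilbert cube, and so is
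homogeneous. The sets $(-r,r)\times Y_r$ form a base at its origin and are
homeomorphic to $\R\times Y$. Hence every point of $M$ is the origin of
arbitrarily small charts. Compactly supported homeomorphisms of a chart are
extended to $M$ by the identity.

\section{Homeomorphism groups}\label{groups}

\subsection{Automatic continuity}

In this subsection $M$ is a compact $Q$-manifold and $G=H(M)$. We fix a
symmetric set $W\subseteq G$ and elements $k_n\in G$ such that
$G=\bigcup_{n\in\N}k_nW$. We will show that a power of $W$, with exponent
depending only on $M$, is a neighbourhood of $1$. This is the \emph{Steinhaus
property} of~\cite{RS}. The first two lemmas are standard for
finite-dimensional manifolds; compare~\cite{Mann}.

\begin{lem}\label{frag}
Let $L\subseteq M$ be compact and covered by open sets $U_1,\dots,U_m$. There
are compact sets $L_i\subseteq U_i$ with the following property. For each
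$\varepsilon>0$, every $g\in G$ with $\supp g\subseteq L$ and $\|g\|$
sufficiently small is a product $g_1\cdots g_m$ with $\supp g_i\subseteq L_i$
and $\|g_i\|<\varepsilon$.
\end{lem}
\begin{proof}
By induction we may assume that $m=2$. Choose open sets
$O_i\supseteq M\setminus U_i$ such that $L\cap\overline{O_1}$ and
$L\cap\overline{O_2}$ are disjoint. Let $C_i\subseteq O_i$ be a compact
neighbourhood of $M\setminus U_i$, and let $L_i$ be the complement of the
interior of $C_i$.

Define $e$ to be $g$ on $O_1$ and the identity on $O_2$. This is a well-defined
continuous open map, since $O_1\cap O_2$ misses $L$. If $x\in O_1$ and
$y\in O_2$ are distinct and $xg=y$, then $x,y\in L$, which is impossible for
small $\|g\|$. So $e$ is an open embedding. By (Q5) it agrees on $C_1\cup C_2$
with some $g_2\in G$ of small norm. Put $g_1=gg_2^{-1}$. Then $g_i$ fixes $C_i$
pointwise for $i=1,2$.
\end{proof}

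\begin{lem}\label{diag}
Let $U_0,U_1,\dots$ be pairwise disjoint subsets of $M$. There is $n$ such that
every $g\in G$ with $\supp g\subseteq U_n$ and $\|g\|<2^{-n}$ agrees on $U_n$
with an element of $W^2$ that fixes every point outside $\bigcup_mU_m$.
\end{lem}
\begin{proof}
Let $P$ be the pointwise stabiliser of $M\setminus\bigcup_mU_m$. We claim that,
for some $n$, each $g$ as in the statement agrees on $U_n$ with some
$w_g\in P\cap k_nW$. Otherwise, choose a counterexample $g_n$ for every $n$. The
products $g_0\cdots g_n$ converge uniformly to a continuous bijection, and so to
an element of $P$, which agrees with $g_n$ on $U_n$ for all $n$. This element
lies in some $k_nW$, a contradiction. Now $w_1^{-1}w_g\in P\cap W^2$ agrees with
$g$ on $U_n$.
\end{proof}

\begin{prop}\label{local}
Let $L$ be a compact subset of a chart. Then every $g\in G$ with
$\supp g\subseteq L$ and $\|g\|$ sufficiently small belongs to $W^{24}$.
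\end{prop}
\begin{proof}
By the Baire category theorem, $W$ is somewhere dense. So the closure of $W^2$
contains $\{h:\|h\|\leq\rho\}$ for some $\rho>0$. After rescaling the chart we
have $L\subseteq(-1,1)\times Y_1$. Write $(-1,1)$ as the union of two sets, each
a finite union of open intervals with disjoint closures. Take these intervals
$J$ so short that $J\times\{y\}$ has diameter at most $\rho$ whenever
$|y|\leq2$. Let $A=J_1\cup\dots\cup J_k$ be either of the two sets, and let
$L'\subseteq A\times Y_1$ be compact. By Lemma~\ref{frag}, it suffices to show
that all sufficiently small elements supported in $L'$ belong to $W^{12}$.
\medskip

\noindent\textbf{Step 1: commutators.}
A \emph{selection} is a set $B=B_1\cup\dots\cup B_k$, where each $B_i$ is a
non-empty open subinterval of $J_i$. Put $\widehat B=B\times Y_3$. Every
selection contains infinitely many pairwise disjoint selections. Two
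applications of Lemma~\ref{diag} therefore give selections $C\subseteq B$ and
$\eta>0$ with the following property. If $a,b\in G$ are supported in
$\widehat C$ and $\|a\|,\|b\|<\eta$, then there are $u,w\in W^2$ such that
\[
w=b\text{ on }\widehat B,\qquad u=a\text{ on }\widehat C,\qquad
u=1\text{ outside }\widehat B.
\]
Both $u$ and $w$ preserve each of $\widehat C$,
$\widehat B\setminus\widehat C$, and $M\setminus\widehat B$. On the second set
$w$ is the identity, and on the third $u$ is. Thus $[a,b]=[u,w]\in W^8$.
\medskip

\noindent\textbf{Step 2: a slow contraction.}
Choose $c_i$ and $\ell>0$ with $[c_i-2\ell,c_i+2\ell]\subseteq C_i$ for all $i$.
For $0<\lambda<1$, let $\theta$ be the homeomorphism of $[0,\infty)$ that is
linear on $[1,2]$ and satisfies $\theta(r)=\lambda r$ for $r\leq1$ and
$\theta(r)=r$ for $r\geq2$. Define $b\in G$ to be the identity outside
$C\times Y$, and on $C_i\times Y$ put
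\[
(c_i+s,y)b=(c_i+\mu s,\mu y),\qquad
\mu=\theta(r)/r,\quad r=\max\{|s|/\ell,|y|\},
\]
with $\mu=\lambda$ if $r=0$. Then $\supp b\subseteq\widehat C$. Fix $\lambda$ so
close to $1$ that $\|b\|<\eta$.

Let $E_i=(c_i+\lambda\ell,c_i+\ell)\times Y_1$ and $E=\bigcup_iE_i$. For
$j\geq0$, the sets
\[
E_ib^j=(c_i+\lambda^{j+1}\ell,\ c_i+\lambda^j\ell)\times Y_{\lambda^j}
\]
are pairwise disjoint, and their diameters tend to $0$ as $j\to\infty$. If
$\supp g\subseteq E$ and $\|g\|$ is small, then $g$ preserves each $E_i$. In that
case $\|g^{b^j}\|\leq\max_i\operatorname{diam}(E_ib^j)$. Since each conjugation
is continuous, it follows that $\sup_j\|g^{b^j}\|<\eta$ once $\|g\|$ is small
enough.

We now use Anderson's infinite product~\cite{Anderson}. Let $a$ equal
$(g^{-1})^{b^j}$ on $Eb^j$ for every $j\geq0$, and the identity elsewhere. Then
$a\in G$, $\supp a\subseteq\widehat C$, $\|a\|<\eta$, and $[a,b]=g$. By Step 1,
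all sufficiently small elements supported in $E$ belong to $W^8$.
\medskip

\noindent\textbf{Step 3: compression.}
Choose a compactly supported isotopy of each $J_i$ taking the projection of
$L'\cap(J_i\times Y)$ into $(c_i+\lambda\ell,c_i+\ell)$. Apply it in the first
coordinate, for time $1$ where $|y|\leq1$ and for a time decreasing to $0$ as
$|y|$ increases to $2$. This gives $h\in G$ with $\|h\|\leq\rho$ and
$L'h\subseteq E$. The latter condition is open, so $L'w\subseteq E$ for some
$w\in W^2$. If $\supp g\subseteq L'$ and $\|g\|$ is small enough, then
$g^w\in W^8$ by Step 2, and so $g\in W^{12}$.
\end{proof}

\begin{theorem}\label{ac}
Let $M$ be a compact $Q$-manifold. Then the following hold:
\begin{enumerate}[\rm (i)]
\item $H(M)$ has the Steinhaus property;
\item every homomorphism from $H(M)$ to a separable topological group, or to a
second countable topological semigroup, is continuous.
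\end{enumerate}
\end{theorem}
\begin{proof}
\textbf{(i).} Cover $M$ by $m$ charts. By Lemma~\ref{frag} and
Proposition~\ref{local}, $W^{24m}$ is a neighbourhood of $1$.
\medskip

\noindent\textbf{(ii).} The Steinhaus property implies continuity of all
homomorphisms to separable groups~\cite[Proposition 2]{RS}. Continuity of all
homomorphisms to second countable groups implies the same for second countable
topological semigroups~\cite[Proposition 4.1]{EJMMMP}.
\end{proof}

\begin{ex}\label{noncompact}
Let $M$ be the disjoint union of the spaces $S^n\times Q$ for $n\geq1$. A
homeomorphism of $M$ preserves each component, and acts on its $n$th homology
group by a sign. The limit of these signs along a non-principal ultrafilter
defines a homomorphism $H(M)\to\Z/2$. The maps that reflect $S^n$ for all
$n\geq m$, and fix the other components, tend to $1$ but have non-trivial image.
So this homomorphism is discontinuous.
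\end{ex}

\subsection{Minimality}

Now let $M$ be any $Q$-manifold and $G=H(M)$. Suppose, for a contradiction, that
$\T\subsetneq\K$ is a Hausdorff group topology on $G$. Let $\V$ be the
collection of symmetric $\T$-neighbourhoods of $1$. Each $V\in\V$ contains all
elements of sufficiently small norm.

We first show that each $V$ contains an element that shrinks a long path. This
path lies close to a straight arc, but it may double back many times.

\begin{lem}\label{zigzag}
There is a chart $\R\times Y$ with the following property. For all $V\in\V$,
$\delta>0$, and non-empty convex open $B\subseteq Y$, there exist $v\in V$, a
contractible open set $U\subseteq M$ of diameter less than $\delta$, and a path
$\gamma$ in $[0,1]\times B$ from $\{0\}\times B$ to $\{1\}\times B$, such that
$\gamma v$ is a path in $U$.
\end{lem}
\begin{proof}
If the action $M\times(G,\T)\to M$ were continuous at every $(x,1)$, then by
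compactness every $\K$-neighbourhood of $1$ would be a $\T$-neighbourhood. So
there are $x\in M$ and a neighbourhood $N$ of $x$ such that $UV\not\subseteq N$
for all neighbourhoods $U$ of $x$ and all $V\in\V$. Take a chart inside $N$ with
origin $x$. Let $K=[-1,1]\times\overline{Y_1}$, and let $F$ be the frontier of
$K$.

Let $U\subseteq K$ be a convex open neighbourhood of $x$. By (Q1) there are
non-commuting $a,b\in G$ supported in $U$. The set $\{g:[a,b^g]\neq1\}$ is
$\T$-open and contains $1$, and $Ug$ meets $U$ for each of its elements $g$.
Hence every $V\in\V$ contains some $g$ such that $Ug$ meets both $U$ and
$M\setminus N$. As $Ug$ is path connected, $K\cap Ug$ contains a path from $U$
to $F$.

Let $F(U,V)\subseteq F$ be the set of final points of all such paths, for
$g\in V$. These non-empty sets decrease with $U$ and $V$. Since $F$ is compact,
some $z\in F$ lies in the closure of all of them. Note that $z\neq x$.

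Now let $V$, $\delta$, and $B$ be given. There is $h\in G$ with
\[
Kh\subseteq\R\times B,\qquad xh\in(-\infty,0)\times B,\qquad
zh\in(1,\infty)\times B.
\]
Indeed, we can shrink $K$ radially into a small neighbourhood of $x$, move that
neighbourhood into $\R\times B$ by (Q1), and then apply (Q1) to $\R\times B$.
Choose a convex open $U_0$ with $x\in U_0\subseteq K$ such that $U=U_0h$ has
diameter less than $\delta$ and lies in $(-\infty,0)\times B$.

Since $z$ is in the closure of $F(U_0,hVh^{-1})$, there are $g\in hVh^{-1}$ and
a path $\gamma_0$ in $K\cap U_0g$ such that $\gamma_0h$ runs from
$(-\infty,0)\times B$ to $(1,\infty)\times B$. Put $v=h^{-1}g^{-1}h\in V$. Then
$\gamma_0hv=\gamma_0g^{-1}h$ is a path in $U$, and a subpath of $\gamma_0h$
serves as $\gamma$.
\end{proof}

We fix this chart for the rest of the subsection. The next lemma is the form of
mountain climbing that we need in order to straighten $\gamma$.

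\begin{lem}\label{mountain}
Let $c:[a,b]\to\R$ be continuous, with $\max c=c(b)=c(a)+\eta$ and $\eta>0$.
Then there are a loop $r$ in $[a,b]$ based at $a$, and a path $r'$ in $[a,b]$
from $a$ to $b$, such that $|c(r(t))-c(r'(t))|<2\eta$ for all $t$.
\end{lem}
\begin{proof}
Let $c$ attain its minimum at $m$. The rectangle $[a,m]\times[m,b]$, which may
be degenerate, is covered by its open subsets
\[
O_1=\{(s,t):c(s)-c(t)>-2\eta\},\qquad O_2=\{(s,t):c(s)-c(t)<2\eta\}.
\]
The corners $(m,m)$ and $(a,b)$ are joined in $O_1$ by the sides $t=m$ and
$s=a$. They are joined in $O_2$ by the sides $s=m$ and $t=b$. The rectangle has
trivial first homology, so the Mayer--Vietoris sequence shows that these corners
are joined by a path in $O_1\cap O_2$. Precede this path by the diagonal from
$(a,a)$ to $(m,m)$, and let $r$ and $r'$ be the coordinates of the result.
\end{proof}

\begin{prop}\label{arc}
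For every $y\in Y$ and $V\in\V$ there is an open set
$\Omega\supseteq[0,1]\times\{y\}$ such that $V$ contains every element of $G$
supported in $\Omega$.
\end{prop}
\begin{proof}
It is enough to prove this with $V^{13}$ in the conclusion. By (Q4) there is
$\delta>0$ such that $V$ contains all $g$ with $\|g\|<\delta$, and such that for
any $\delta$-homotopic $Z$-embeddings $p,q:[0,1]\to M$ there is $u\in V$ with
$pu=q$. Choose $n\geq1$ and a convex open neighbourhood $B$ of $y$ such that
$S\times B$ has diameter less than $\delta$ for every interval
$S\subseteq[0,1]$ of length at most $2/n$. Linear homotopies then show:
\begin{equation}\label{close}
\text{paths in $[0,1]\times B$ whose first coordinates differ by at most $2/n$
are $\delta$-homotopic.}
\end{equation}

Take $v$, $U$, and $\gamma$ from Lemma~\ref{zigzag}. Let $c$ be the first
coordinate of $\gamma$, and for $0\leq i\leq n$ let $t_i$ be the first time at
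which $c=i/n$. Lemma~\ref{mountain}, applied on $[t_i,t_{i+1}]$ with
$\eta=1/n$, gives a loop $r_i$ at $t_i$ and a path $r_i'$ from $t_i$ to
$t_{i+1}$.

Put $p_0(t)=(t,y)$ for $t\in[0,1]$. This is a $Z$-embedding, because $\{y\}$ is
a $Z$-set in $Y$. Define paths $p_1,p_2,p_3$ in $[0,1]\times B$ on the two
halves of each interval $[i/n,(i+1)/n]$ as follows, with linear
reparametrisation:
\[
\begin{array}{c|l|l}
 & \text{first half} & \text{second half}\\ \hline
p_1 & \text{constant at }\gamma(t_i)
    & \text{segment from }\gamma(t_i)\text{ to }\gamma(t_{i+1})\\
p_2 & t\mapsto\gamma(r_i(t))
    & \text{segment from }\gamma(t_i)\text{ to }\gamma(t_{i+1})\\
p_3 & t\mapsto\gamma(r_i'(t)) & \text{constant at }\gamma(t_{i+1})
\end{array}
\]
These paths have the following properties:
\begin{enumerate}[(a)]
\item $p_0$ and $p_1$ are $\delta$-homotopic;
\item $p_1v$ and $p_2v$ are $\delta$-homotopic;
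\item $p_2$ and $p_3$ are $\delta$-homotopic;
\item $p_3v$ is a path in $U$.
\end{enumerate}
Indeed, (a) and (c) follow from~\eqref{close}, and (d) holds because $p_3$ lies
in the image of $\gamma$. For (b), the two paths agree on each second half. On
each first half they are loops in $U$ with the same base point, and so they are
homotopic in $U$ relative to the endpoints.

Since $M$ is an ANR, conditions (a)--(d) persist under small perturbations. By
(Q3) we may therefore assume that $p_1,p_2,p_3$ are $Z$-embeddings. Then there
are $u_1,u_2,u_3\in V$ with
\[
p_0u_1=p_1,\qquad p_1vu_2=p_2v,\qquad p_2u_3=p_3.
\]
So $w=u_1vu_2v^{-1}u_3v\in V^6$ maps $[0,1]\times\{y\}$ into $U$. Put
$\Omega=Uw^{-1}$. If $\supp g\subseteq\Omega$, then $g^w$ is supported in $U$.
Hence $\|g^w\|<\delta$, and $g\in V^{13}$.
\end{proof}

\begin{theorem}\label{minimal}
If $M$ is a $Q$-manifold, then $H(M)$ is minimal.
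\end{theorem}
\begin{proof}
We retain the notation above and derive a contradiction. Let
$(\alpha_t)_{t\in\R}$ be a non-trivial flow on $\R$ supported in $[0,1]$. For a
compactly supported continuous function $\varphi:Y\to\R$, define
$T_\varphi\in G$ by
\[
(s,y)T_\varphi=(s\alpha_{\varphi(y)},y).
\]
Then $T_{\varphi+\psi}=T_\varphi T_\psi$. Call a compact set $K\subseteq Y$
\emph{null} if for each $V\in\V$ there is an open $B\supseteq K$ such that
$T_\varphi\in V$ whenever $\supp\varphi\subseteq B$. Points are null by
Proposition~\ref{arc}. A partition of unity shows that finite unions of null
sets are null. We will find a null set with non-empty interior. Then some
$T_\varphi\neq1$ lies in every $V\in\V$, which is impossible as $\T$ is
Hausdorff.

Fix a metric on $Y$. An \emph{$\varepsilon$-isotopy} is an isotopy $(k_t)$ of
$Y$, supported in $\overline{Y_3}$, whose tracks have diameter less than
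$\varepsilon$. Say that $L\subseteq Y$ is \emph{$\varepsilon$-absorbed} by $K$
if for every open $B\supseteq K$ some $\varepsilon$-isotopy satisfies
$Lk_1\subseteq B$.
\medskip

\noindent\textbf{Claim.} \emph{Let $X\subseteq Y$ be compact. Suppose that, for
every $\varepsilon>0$, $X$ is the union of two sets, each of which is
$\varepsilon$-absorbed by a null set. Then $X$ is null.}
\medskip

Let $\chi:\R\to[0,1]$ be continuous, compactly supported, and equal to $1$ on
$[0,1]$. An $\varepsilon$-isotopy determines $\hat k\in G$ by
$(s,y)\hat k=(s,yk_{\chi(s)})$. We have $(T_\varphi)^{\hat k}=T_\psi$, where
$\psi(yk_1)=\varphi(y)$. Given $V\in\V$, choose $V_0\in\V$ with
$V_0^6\subseteq V$. By uniform continuity, we may fix $\varepsilon$ so small
that $\hat k\in V_0$ for every $\varepsilon$-isotopy.

Write $X=L_1\cup L_2$, with $L_j$ $\varepsilon$-absorbed by a null set $K_j$.
Let $B_j\supseteq K_j$ be the open set that the definition of nullity provides
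for $V_0$. Some $\varepsilon$-isotopy moves $L_j$, and hence an open set
$B_j'\supseteq L_j$, into $B_j$. Thus $T_\varphi\in V_0^3$ whenever
$\supp\varphi\subseteq B_j'$. A function supported in $B_1'\cup B_2'$ is a sum
of two such functions, and the claim follows.
\medskip

Identify $Y\setminus\{0\}$ with $(0,\infty)\times Q$. Let
$X=\prod_{i\geq0}I_i$, where $I_0=[1,2]$ and $I_i=[0,1]$ for $i\geq1$. Any
isotopy of $Q$ can be applied to $X$ and cut off by a function of the $0$th
coordinate, giving an isotopy of $Y$ supported in $[1/2,3]\times Q$. For
$q\in X$, let $X_n(q)$ consist of the points of $X$ that agree with $q$ in every
coordinate $i\geq n$.

We show by induction on $n$ that all the sets $X_n(q)$ are null. For $n=0$ they
are points. For the inductive step, divide $I_n$ into consecutive short closed
intervals. Let $L_1$ and $L_2$ consist of the points of $X_{n+1}(q)$ whose $n$th
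coordinate lies in an odd-numbered or an even-numbered interval, respectively.
Mark one point in each interval, choosing an endpoint of $I_n$ where possible.
The odd-numbered intervals are disjoint. So an isotopy of the $n$th coordinate,
with short tracks, squeezes all of them as close to their marked points as we
wish. (For $n=0$ we use an isotopy of $(0,\infty)$ supported in $[1/2,3]$.) If
the intervals are short enough, it follows that $L_1$ is $\varepsilon$-absorbed
by a finite union of sets $X_n(q')$. The same holds for $L_2$, and the claim
shows that $X_{n+1}(q)$ is null.

Finally, we show that $X$ is null. Given $\varepsilon>0$, choose $n\geq1$ such
that changing only the coordinates $i\geq n$ moves points of $[1/2,3]\times Q$
by less than $\varepsilon/2$. Let $L_1$ and $L_2$ be the halves of $X$ on which
the $n$th coordinate is at most $1/2$ and at least $1/2$. Each corresponding
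half of the cube $Q'=\prod_{i\geq n}I_i$ can be moved into any non-empty open
subset of $Q'$ by an isotopy of $Q'$. Indeed, (Q3) and (Q4) give an isotopy
moving a face, and hence a neighbourhood of that face, into the open set, and
the half can first be squeezed into this neighbourhood. Thus $L_1$ and $L_2$ are
$\varepsilon$-absorbed by $X_n(q)$, for any $q\in X$. By the claim, $X$ is null.
It has non-empty interior in $Y$, which completes the proof.
\end{proof}

\begin{cor}
If $M$ is a compact $Q$-manifold, then $\K$ is the only separable Hausdorff
group topology on $H(M)$.
\end{cor}
\begin{proof}
Such a topology is contained in $\K$ by Theorem~\ref{ac}, and so equals $\K$ by
Theorem~\ref{minimal}.
\end{proof}

\begin{question}
For which non-compact $Q$-manifolds $M$ does $H(M)$ have automatic continuity?
\end{question}

\section{Monoids of continuous functions}\label{monoids}

\subsection{Hilbert cube manifolds}

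Theorem~\ref{ac} and~\cite[Theorem 6.5(iii)]{EJMMMP} already give automatic
continuity of $C(Q)$. A direct argument gives it for all compact $Q$-manifolds,
and for a larger class of targets. We state the key lemma in several variables
for use in Section~\ref{clones}.

Let $M$ be a compact $Q$-manifold, and let $\psi:M\times[0,1]\to M$ be a
homeomorphism, as in (Q2). Define $i_t\in C(M)$ by $(x)i_t=(x,t)\psi$. For
$F\in C(M^n,M)$, let $i_t*F$ be the map
$(x_1,\dots,x_n)\mapsto(x_1i_t,x_2,\dots,x_n)F$.

\begin{lem}\label{universal}
Let $\phi$ be any function from $C(M)$ to a second countable space. There are
$t_k,t\in[0,1]$ such that the following hold:
\begin{enumerate}[\rm (i)]
\item $(i_{t_k})\phi\to(i_t)\phi$;
\item if $f_k\to f$ in $C(M^n,M)$, then there is $F\in C(M^n,M)$ with $f=i_t*F$
and $f_k=i_{t_k}*F$ for all large $k$.
\end{enumerate}
\end{lem}
\begin{proof}
\textbf{(i).} The graph of $t\mapsto(i_t)\phi$ is uncountable and second
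countable, so it has a non-isolated point. This gives pairwise distinct
$t_k\neq t$ with $t_k\to t$ and $(i_{t_k})\phi\to(i_t)\phi$.
\medskip

\noindent\textbf{(ii).} The maps $f,f_0,f_1,\dots$ combine to give a continuous
map $M^n\times\{t,t_0,t_1,\dots\}\to M$. Since $M$ is an ANR, this extends over
a neighbourhood in $M^n\times[0,1]$. The neighbourhood contains $M^n\times J$,
for some closed interval $J$ that is a neighbourhood of $t$ in $[0,1]$.
Retracting $[0,1]$ onto $J$ gives a map $M^n\times[0,1]\to M$ whose slices at
$t$ and at $t_k\in J$ are $f$ and $f_k$. Use $\psi$ to identify the first factor
$M$, together with $[0,1]$, with $M$. The resulting map is $F$.
\end{proof}

A semigroup with a topology is \emph{right semitopological} if every map
$x\mapsto xs$ is continuous.

\begin{theorem}\label{monoid}
Let $M$ be a compact $Q$-manifold. Then the following hold:
\begin{enumerate}[\rm (i)]
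\item every homomorphism from $C(M)$ to a second countable right semitopological
semigroup is continuous;
\item the compact-open topology is the only second countable $T_0$ semigroup
topology on $C(M)$.
\end{enumerate}
\end{theorem}
\begin{proof}
\textbf{(i).} Let $\phi$ be such a homomorphism, and let $f_k\to f$. By
Lemma~\ref{universal}, for large $k$ we have
\[
(f_k)\phi=(i_{t_k})\phi\,(F)\phi\longrightarrow(i_t)\phi\,(F)\phi=(f)\phi.
\]

\noindent\textbf{(ii).} Let $\T$ be such a topology. By (i), it is contained in
the compact-open topology. For the converse we recover $M$ from the constant
maps $c_x$, as in~\cite[\S6]{EJMMMP}. The map $x\mapsto c_x$ is continuous into
$\T$.

Take an arc $\gamma$ in $M$. Since $\T$ is $T_0$, after reversing $\gamma$ if
necessary there is $O\in\T$ containing $c_{\gamma(1)}$ but not $c_{\gamma(0)}$.
Let $U$ be an open neighbourhood of $x\in M$. By Urysohn's lemma there is
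$f\in C(M)$ sending $x$ to $\gamma(1)$ and $M\setminus U$ to $\gamma(0)$. Then
$x\in\{y:c_yf\in O\}\subseteq U$, so $c_y\mapsto y$ is $\T$-continuous.

As $c_xg=c_{xg}$, the evaluation map $M\times(C(M),\T)\to M$ is continuous. By
compactness, each set $\{g:Kg\subseteq U\}$, with $K$ compact and $U$ open,
belongs to $\T$.
\end{proof}

\subsection{Finite-dimensional manifolds}

The next result shows that, among the cubes $[0,1]^n$ with
$1\leq n\leq\aleph_0$, only the Hilbert cube has a monoid of self-maps with
automatic continuity.

\begin{prop}\label{finite}
Let $M$ be a compact manifold of finite positive dimension, possibly with
boundary. Then $C(M)$ has a second countable semigroup topology strictly finer
than the compact-open topology. In particular, $C(M)$ does not have automatic
continuity.
\end{prop}
\begin{proof}
Let $M^\circ$ be the interior of $M$, and let $\Sigma(f)$ be the set of points
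of $M^\circ$ at which $f$ is not locally injective. By invariance of domain, $f$
is a local homeomorphism into $M^\circ$ at each point of
$M^\circ\setminus\Sigma(f)$. Hence
\begin{equation}\label{sigma}
\Sigma(fg)=\Sigma(f)\cup\{x\in M^\circ:xf\in\Sigma(g)\}.
\end{equation}
Adjoin to the compact-open topology the sets
$S_U=\{f:\Sigma(f)\cap U\neq\varnothing\}$, for open $U\subseteq M^\circ$. It
suffices to use the sets $U$ in a countable base, so the new topology is second
countable.

Suppose that $fg\in S_U$. If $f\in S_U$, then we use
$S_U\,C(M)\subseteq S_U$. Otherwise there is $x\in U$ such that
$xf\in\Sigma(g)$ and $f$ is injective near some closed ball $B\subseteq U$ about
$x$. By Brouwer's fixed point theorem, there is an open neighbourhood
$U'\subseteq M^\circ$ of $xf$ such that $U'\subseteq Bf'$ for all $f'$ uniformly
close to $f$. Now $g\in S_{U'}$, and~\eqref{sigma} gives $f'g'\in S_U$ for all
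such $f'$ and all $g'\in S_{U'}$. So multiplication is continuous.

A radial map collapsing a small ball to a point belongs to $S_{M^\circ}$ and is
a uniform limit of homeomorphisms. Thus $S_{M^\circ}$ is not open in the
compact-open topology.
\end{proof}

\section{Surjective transformations}\label{surjections}

Let $\cS_2$ be the topology on $\Surj(\N)$ generated by the pointwise topology
and the sets $\{f:|yf^{-1}|=\kappa\}$, for $y\in\N$ and $\kappa\leq\aleph_0$.
This is a Polish semigroup topology by~\cite[Theorem 5.23]{EJMMMP}. Throughout
this section, convergence in $\Surj(\N)$ refers to $\cS_2$. We partition
$\Surj(\N)$ into the following classes:
\begin{itemize}
\item $P_k$, for $k\in\N$: the maps with $\sum_y(|yf^{-1}|-1)=k$;
\item $P_{\mathrm b}$: the other maps whose fibre sizes have a finite bound;
\item $P_{\mathrm u}$: the maps with finite fibres of unbounded size;
\item $P_\infty$: the maps with an infinite fibre.
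\end{itemize}
Let $\cS_3$ be generated by $\cS_2$ and these classes. It is an analogue of the
topology on the monoid of injections in~\cite[Theorem 5.22]{EJMMMP}.

The \emph{profile} of $f$ records, for each $\kappa$, how many fibres of $f$
have size $\kappa$.

\begin{lem}\label{profile}
Let $\phi$ be a homomorphism from $\Surj(\N)$ to a second countable topological
semigroup. Suppose that $f_n\to f$ and $g_n\to f$, and that $f_n$ and $g_n$ have
the same profile for each $n$. If $g_n\phi\to f\phi$, then $f_n\phi\to f\phi$.
In particular, $\phi$ is $\cS_2$-continuous on the set of maps with any one
profile.
\end{lem}
\begin{proof}
Fix $m$, and let $A=\{0,\dots,m\}$. For large $n$, the maps $f_n$ and $g_n$
agree with $f$ on $A$ and have fibres of equal size over each point of
$A\cup Af$. As their profiles agree, some permutation $b$ fixing $A\cup Af$
pointwise makes the fibres of $g_nb$ and $f_n$ equal in size over every point.
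Then $f_n=ag_nb$ for some permutation $a$ fixing $A$ pointwise.

Letting $m$ grow slowly with $n$, we obtain $f_n=a_ng_nb_n$ with $a_n,b_n\to1$
in $\Sym(\N)$. The restriction of $\phi$ to $\Sym(\N)$ is continuous,
by~\cite{KR} and~\cite[Proposition 4.1]{EJMMMP}, and the first assertion
follows. For the second, take $g_n=f$.
\end{proof}

\begin{theorem}\label{surj}
The following hold:
\begin{enumerate}[\rm (i)]
\item $\cS_3$ is a second countable Hausdorff semigroup topology on $\Surj(\N)$;
\item $(\Surj(\N),\cS_3)$ has automatic continuity, so $\cS_3$ is the finest
second countable semigroup topology on $\Surj(\N)$;
\item no Polish semigroup topology on $\Surj(\N)$ has automatic continuity.
\end{enumerate}
\end{theorem}
\begin{proof}
\textbf{(i).} We have $P_kP_l\subseteq P_{k+l}$ for $k,l\in\N$. In every other
case, the class of $fg$ is whichever of the classes of $f$ and $g$ comes later
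in the list. So the partition is a congruence with countably many classes, and
(i) follows.
\medskip

\noindent\textbf{(ii).} Let $\phi$ be as in Lemma~\ref{profile}, and let
$f_n\to f$ with all terms in the class of $f$. We must show that
$f_n\phi\to f\phi$.

A factorisation $f=e_1\cdots e_N$ in $\Surj(\N)$ amounts to collapsing every
fibre of $f$ to a point in $N$ stages, and labelling the points at each
intermediate stage bijectively by $\N$. Suppose that the fibres of $f$ are
finite. Then $f_n$ and $f$ have the same fibres over $0,\dots,m_n$, for some
$m_n\to\infty$. We may copy a given factorisation of $f$ on these finitely many
fibres, labels included, and collapse the other fibres of $f_n$ in any way we
like. We say that the resulting factorisations $f_n=e_{1,n}\cdots e_{N,n}$
\emph{follow} that of $f$. They satisfy $e_{j,n}\to e_j$ for every $j$.
\medskip

\noindent\textbf{Case $P_k$.} For large $n$, the non-singleton fibres of $f_n$
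are exactly those of $f$. So Lemma~\ref{profile} applies.
\medskip

\noindent\textbf{Case $P_{\mathrm u}$.} Divide the fibres of $f$ into blocks so
that every positive integer occurs infinitely often as the size of a block, and
infinitely often as the number of blocks in a fibre. This is possible because
the fibre sizes are unbounded, and it remains possible if finitely many fibres
have been divided in advance. We obtain $f=e_1e_2$, and factorisations
$f_n=e_{1,n}e_{2,n}$ following it, in which all the factors have one profile.
Apply Lemma~\ref{profile} to each factor.
\medskip

\noindent\textbf{Case $P_\infty$.} We may assume that $f$ and every $f_n$ have
an infinite fibre over some fixed $y$. Let $h\in\Surj(\N)$ have an infinite
fibre $Z$ over $y$, and singleton fibres elsewhere. The equation $f=gh$
determines $g$ outside $yf^{-1}$. On $yf^{-1}$, let $g$ be a surjection onto $Z$
with infinitely many fibres of every size $1,2,\dots,\aleph_0$. Write $f_n=g_nh$
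in the same way, so that $g_n$ and $g$ have the same profile.

Any finite $A\subseteq yf^{-1}$ is contained in the infinite set $yf_n^{-1}$ for
large $n$. We can then choose $g_n$ to agree with $g$ on $A$, and to have the
same fibre sizes as $g$ over any given finite subset of $Z$. Letting these
finite sets grow slowly gives $g_n\to g$. Now Lemma~\ref{profile} gives
$g_n\phi\to g\phi$, and so $f_n\phi\to f\phi$.
\medskip

\noindent\textbf{Case $P_{\mathrm b}$.} Let $R$ consist of the maps in
$P_{\mathrm b}$ with infinitely many fibres of size $1$ and infinitely many of
size $2$. Let $D\subseteq R$ consist of those with no larger fibres. All
elements of $D$ have the same profile.

A fibre of size $s$ is collapsed by $s-1$ successive mergers of two points, and
these can be distributed among $N\geq2$ stages at will. A map in $P_{\mathrm b}$
has infinitely many non-singleton fibres. So we can arrange, for every $j$, that
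infinitely many fibres have exactly one merger at stage $j$ and infinitely many
have none. If all fibres have size at most $N$, we can also use at most one
merger per stage in each fibre. Thus every map in $P_{\mathrm b}$ is a product
of $N$ elements of $R$, and of $N$ elements of $D$ if its fibres have size at
most $N$. In both statements, finitely many fibres may be collapsed in advance,
provided that for $D$ this is done by maps that are at most two-to-one.

We claim that $\phi|_R$ is continuous at every $e\in D$. Consider any profile
occurring in $R$, with largest fibre size $N$. For each $m$ there is $g_m$ with
this profile and with the same fibres as $e$ over $0,\dots,m$. Write $e$ as a
product of $N$ elements of $D$, and factorise the maps $g_m$ in $D$ following
$e$. Since $\phi|_D$ is continuous, $g_m\phi\to e\phi$; also $g_m\to e$.

Now let $r_n\to e$ in $R$. By the previous paragraph and first countability, we
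can choose $r_n'$ with the same profile as $r_n$ such that $r_n'\to e$ and
$r_n'\phi\to e\phi$. Lemma~\ref{profile} gives $r_n\phi\to e\phi$, which proves
the claim.

Finally, write $f=e_1\cdots e_N$ with $N\geq2$ and $e_j\in D$, and choose
factorisations $f_n=e_{1,n}\cdots e_{N,n}$ in $R$ following it. By the claim,
$e_{j,n}\phi\to e_j\phi$ for every $j$. Hence $f_n\phi\to f\phi$.
\medskip

\noindent\textbf{(iii).} A Polish semigroup topology with automatic continuity
contains $\cS_3$ by (i), and is contained in it by (ii). However, $\cS_3$ is not
a Baire topology. The open set $P_{\mathrm b}$ is the union over $N$ of its
subsets of maps with fibres of size at most $N$. Each of these subsets is closed
and nowhere dense.
\end{proof}

\section{Clones}\label{clones}

The clone $\Pol(M)$ is the disjoint union of the spaces $C(M^n,M)$ for $n\geq1$.
Following~\cite{BPP}, we require of a clone topology that the operations of each
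arity form an open set and that composition is continuous.

\begin{theorem}
Let $M$ be a compact $Q$-manifold. Then the following hold:
\begin{enumerate}[\rm (i)]
\item every clone homomorphism from $\Pol(M)$ to a second countable topological
clone is continuous;
\item the compact-open topology is the only second countable $T_0$ clone
topology on $\Pol(M)$.
\end{enumerate}
\end{theorem}
\begin{proof}
\textbf{(i).} Apply Lemma~\ref{universal} to the unary part of the homomorphism
$\phi$, and let $f_k\to f$ in $C(M^n,M)$. The map $i_t*F$ is a fixed clone term
in $i_t$, $F$, and projections. Since $\phi$ preserves this term and composition
in the target is continuous,
$(f_k)\phi=(i_{t_k}*F)\phi\to(i_t*F)\phi=(f)\phi$.
\medskip

\noindent\textbf{(ii).} Such a topology is contained in the compact-open
topology by (i), and agrees with it on $C(M)$ by Theorem~\ref{monoid}.
Substituting the unary constants $c_{x_1},\dots,c_{x_n}$ into $f$ gives the
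unary constant with value $(x_1,\dots,x_n)f$. So evaluation
$M^n\times C(M^n,M)\to M$ is continuous, and the topology contains the
compact-open topology in every arity.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Anderson} R. D. Anderson, \emph{The algebraic simplicity of certain
groups of homeomorphisms}, Amer. J. Math. \textbf{80} (1958), 955--963.

\bibitem{AC} R. D. Anderson and T. A. Chapman, \emph{Extending homeomorphisms to
Hilbert cube manifolds}, Pacific J. Math. \textbf{38} (1971), 281--293.

\bibitem{Arens} R. Arens, \emph{Topologies for homeomorphism groups}, Amer. J.
Math. \textbf{68} (1946), 593--610.

\bibitem{BPP} M. Bodirsky, M. Pinsker, and A. Pongr\'acz, \emph{Reconstructing
the topology of clones}, Trans. Amer. Math. Soc. \textbf{369} (2017),
3707--3740.

\bibitem{CG} X. Chang and P. Gartside, \emph{Minimum topological group
topologies}, arXiv:1510.07161.

\bibitem{Chapman} T. A. Chapman, \emph{Lectures on Hilbert cube manifolds}, CBMS
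Regional Conference Series 28, Amer. Math. Soc., 1976.

\bibitem{Elliott} L. Elliott, \emph{On constructing topology from algebra},
arXiv:2601.13279.

\bibitem{EJMMMP} L. Elliott, J. Jonu\v{s}as, Z. Mesyan, J. D. Mitchell,
M. Morayne, and Y. P\'eresse, \emph{Automatic continuity, unique Polish
topologies, and Zariski topologies on monoids and clones}, Trans. Amer. Math.
Soc. \textbf{376} (2023); arXiv:1912.07029.

\bibitem{FV} A. Fathi and Y. M. Visetti, \emph{Deformation of open embeddings of
$Q$-manifolds}, Trans. Amer. Math. Soc. \textbf{224} (1976), 427--435.

\bibitem{Gamarnik} D. Gamarnik, \emph{Minimality of the group
$\mathrm{Aut}(C)$}, Serdica \textbf{17} (1991), 197--201.

\bibitem{Kallman} R. R. Kallman, \emph{Uniqueness results for homeomorphism
groups}, Trans. Amer. Math. Soc. \textbf{295} (1986), 389--396.

\bibitem{KR} A. S. Kechris and C. Rosendal, \emph{Turbulence, amalgamation, and
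generic automorphisms of homogeneous structures}, Proc. London Math. Soc.
\textbf{94} (2007), 302--350.

\bibitem{Mann} K. Mann, \emph{Automatic continuity for homeomorphism groups and
applications}, Geom. Topol. \textbf{20} (2016), 3033--3056.

\bibitem{MP} M. Megrelishvili and L. Polev, \emph{Order and minimality of some
topological groups}, arXiv:1501.03410.

\bibitem{vanMill01} J. van Mill, \emph{The infinite-dimensional topology of
function spaces}, North-Holland, 2001.

\bibitem{vanMill12} J. van Mill, \emph{Homeomorphism groups of homogeneous
compacta need not be minimal}, Topology Appl. \textbf{159} (2012), 2506--2509.

\bibitem{Nuez1} J. de la Nuez Gonz\'alez, \emph{The compact-open topology on the
homeomorphism group of a surface without boundary is minimal},
arXiv:2210.17280.

\bibitem{Nuez2} J. de la Nuez Gonz\'alez, \emph{The compact-open topology on the
diffeomorphism or homeomorphism group of a smooth manifold without boundary is
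minimal in almost all dimensions}, arXiv:2303.11227.

\bibitem{Rosendal} C. Rosendal, \emph{Automatic continuity in homeomorphism
groups of compact 2-manifolds}, Israel J. Math. \textbf{166} (2008), 349--367.

\bibitem{RS} C. Rosendal and S. Solecki, \emph{Automatic continuity of
homomorphisms and fixed points on metric compacta}, Israel J. Math.
\textbf{162} (2007), 349--371.

\bibitem{Usp01} V. V. Uspenskij, \emph{The Roelcke compactification of groups of
homeomorphisms}, arXiv:math/0004140.

\bibitem{Usp08} V. V. Uspenskij, \emph{On subgroups of minimal topological
groups}, arXiv:math/0004119.

\bibitem{Whittaker} J. V. Whittaker, \emph{A mountain-climbing problem}, Canad.
J. Math. \textbf{18} (1966), 873--882.

\end{thebibliography}
\end{document}
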